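\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\AF{\mathbb{A}_{\rm fin}}
\def\ii{\mathbf{i}}
\def\tG{\widetilde\Gamma}
\def\NN{\mathcal{N}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Transvection groups over $\ZZ$ and modulo $N$]
{Groups generated by symplectic transvections over the integers and modulo $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We begin with a result of B.~Shapiro, M.~Shapiro, Vainshtein and Zelevinsky \cite{SSVZ}. A reduced word $\ii$ of length $m$ for a pair $(u,v)$ of elements of a simply-laced Coxeter group determines a group $\Gamma_\ii\subset GL_m(\ZZ)$ generated by symplectic transvections. Suppose that the graph of its generators is \emph{$E_6$-compatible}, that is, connected and with an induced subgraph $E_6$. Then $\Gamma_\ii$ has $3\cdot 2^s$ orbits in $\FF_2^m$, where $s$ is the number of simple reflections occurring in $u$ or $v$. In finite type these orbits index the connected components of a real reduced double Bruhat cell, as conjectured in \cite{SSVZ} and proved in \cite{Z}.

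This theorem sees $\Gamma_\ii$ only modulo $2$. In the present paper we determine the group itself, its orbits in $\ZZ^m$, and its orbits in $(\ZZ/N)^m$ for every $N$. Under the above hypothesis the number of orbits modulo $N$ turns out to be
$$N^s\sum_{c\mid N}\gcd(2,c),$$
and $\Gamma_\ii$ is the full group of transformations preserving its evident invariants.

Our results need neither the $E_6$ hypothesis nor the simply-laced one. For the transvections attached to an \emph{arbitrary} skew-symmetrizable integer matrix, with any number of frozen indices, we classify the orbits modulo $N$ (Theorem~\ref{th:modN}) and compute the congruence closure of the group (Theorem~\ref{th:closure}). We then show that the same answers are valid over $\ZZ$ under a mild condition (Theorem~\ref{th:Z}). The condition holds for every group $\Gamma_{\Sigma,B}$ considered in \cite{SSVZ}, and for the groups $\Gamma_\ii$ of all finite and affine types. For a connected matrix of rank at least $4$ it is also necessary.

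Let us indicate what was known. Over $\FF_2$ the study of orbits goes back to Janssen \cite{J} and Brown and Humphries \cite{BH}. The $E_6$ hypothesis of \cite{SSVZ} was removed by Seven \cite{Se}, and non-simply-laced groups were treated in \cite{Z,GSV,Se}; we claim nothing new for $N=2$. For orbits over other fields see \cite{BH} and Sj\"ostrand \cite{Sj}. Over $\ZZ$ the closest result is Janssen's theorem \cite{J}, preceded by A'Campo's \cite{AC} in type $A$, that the monodromy group of a vanishing lattice contains a congruence subgroup of level $2$. It requires all generators to be conjugate, and it concerns the action on the lattice spanned by their directions, which for $\Gamma_\ii$ has corank $s$. Stefanov \cite{St} studied the orbits in type $A$ over $\ZZ$ and modulo $N$. Groups of a similar kind coming from surfaces were determined in \cite{GR,CS}, and Yelton \cite{Y} obtained openness results and bounds on the level for $p$-adic groups generated by powers of transvections. Our passage from $\ZZ/N$ to $\ZZ$ relies on the arithmeticity criterion of Singh and Venkataramana \cite{SV}, in the form given in \cite{BDN}.

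Section~\ref{sec:def} contains the definitions and Section~\ref{sec:results} the statements. The proofs occupy Sections~\ref{sec:pf1}--\ref{sec:pf3}. In Section~\ref{sec:rest} we say what remains open.

\section{Definitions}\label{sec:def}

\subsection{Groups generated by transvections}\label{sec:groups}
Let $\Sigma$ be a finite set, $B\subset\Sigma$, and $s=\#(\Sigma\setminus B)$. Let $(b_{kl})_{k\in B,\,l\in\Sigma}$ be an integer matrix whose square part $b=(b_{kl})_{k,l\in B}$ is \emph{skew-symmetrizable}: $d_kb_{kl}=-d_lb_{lk}$ for some positive integers $d_k$. Let $V=\ZZ^\Sigma$, with basis $(e_l)$, and $U=\ZZ^B\subset V$. For $k\in B$ and $x\in V$ put
$$f_k(x)=\sum_{l\in\Sigma}b_{kl}x_l,\qquad \tau_k(x)=x+f_k(x)e_k,$$
and let $f=(f_k):V\to\ZZ^B$. We denote by $\Gamma$ the group generated by the $\tau_k$. It preserves any skew-symmetric form $\Omega$ on $V$ with $\Omega(e_k,x)=d_kf_k(x)$ for $k\in B$, and we fix such a form. We regard $B$ as a graph in which $\{k,l\}$ is an edge if $b_{kl}\ne0$. The \emph{weight} of this edge is $|b_{kl}b_{lk}|$.

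The matrix is \emph{simply-laced} if all $b_{kl}\in\{0,\pm1\}$ and all $d_k=1$. This case gives exactly the groups $\Gamma_{\Sigma,B}$ of \cite{SSVZ}.

The groups $\Gamma_\ii$ are defined in \cite[Section~3]{SSVZ} and, beyond the simply-laced case, in \cite[Section~2]{Z}; the latter definition makes sense for any symmetrizable generalized Cartan matrix $(a_{ij})$. We use only three of their properties. The number $s$ is the one from the introduction. Every edge has weight $1$ or $a_{ij}a_{ji}$ with $i\ne j$. Finally, $f$ is surjective. Indeed, let $l^-$ be the position of the previous occurrence of the letter $\pm i_l$. As observed in \cite[Section~4.1]{SSVZ}, a neighbor $k\ne l$ of $l^-$ has $k^-<l^-$. So the matrix $(b_{k,l^-})_{k,l\in B}$ is triangular in a suitable order, with diagonal entries $\pm1$.

\subsection{Contents and blocks}
For $k,l\in B$ let $m_{kl}\ge0$ be the greatest common divisor of the products $b_{k_0k_1}\cdots b_{k_{r-1}k_r}$ over all walks $k=k_0,\dots,k_r=l$ in $B$ with $r\ge0$. Then
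$$m_{kk}=1,\qquad m_{kl}\mid b_{kl},\qquad m_{kl}\mid m_{kj}m_{jl},\qquad d_km_{kl}=d_lm_{lk}.$$
Fix $N\ge0$; congruence modulo $0$ means equality. The \emph{content} of $x\in V$ modulo $N$ is the family $c=(c_k)_{k\in B}$, where $c_k$ is the greatest common divisor of $N$ and all the numbers $m_{kl}f_l(x)$, $l\in B$. Every content is \emph{admissible}, meaning that $c_k\ge0$, $c_k\mid N$ and $c_k\mid b_{kl}c_l$ for all $k,l\in B$.

Let $p$ be a prime, and $v_p$ the corresponding valuation. A \emph{$p$-block} is a connected component of the graph obtained from $B$ by deleting the edges of weight divisible by $p$. On a $p$-block $v_p(d_k)$ is constant, hence $v_p(b_{kl})=v_p(b_{lk})$; also $v_p(c_k)$ is constant there for every admissible $c$. A $p$-block $C$ is \emph{leading} for $c$ if
$$c_k\ne0,\qquad pc_k\mid N,\qquad pc_k\mid b_{kl}c_l\qquad\text{for all }k\in C,\ l\in B\setminus C.$$

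\subsection{Two kinds of $2$-blocks}\label{sec:2blocks}
Let $C$ be a $2$-block, regarded as a graph with its edges of odd weight. Its adjacency matrix is $b_C=(b_{kl})_{k,l\in C}$ modulo $2$. Define a quadratic form on $\FF_2^C$ by
$$q_C(z)=\sum_{k\in C}z_k+\sum_{\text{edges }\{k,l\}}z_kz_l .$$
A \emph{basic move} replaces a basis vector $e_k$ by $e_k+e_l$ for some neighbor $l$ of $k$, and the graph by the graph of the bilinear form $b_C$ in the new basis. It does not change $q_C$, and it replaces one generating transvection by its conjugate under another. We call $C$ \emph{orthogonal} if basic moves can make it $E_6$-compatible.

Otherwise we call $C$ a \emph{line block}. In this case $C$ can be identified with the edge set of a connected loopless multigraph so that $b_C=\partial^T\partial$, where $\partial:\FF_2^C\to\FF_2^n$ is the boundary map and $n=n_C$ is the number of vertices (Cuypers; see \cite[Section~3]{Sj}). Indeed, by \cite{BH} (see \cite[Section~3]{Se}) basic moves turn $C$ into a path with some leaves attached to its last vertex. This graph comes from a path whose last edge is multiple, and basic moves preserve the existence of $\partial$. We fix $\partial$ for each line block.

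For $\alpha\in\FF_2^C$ we define a function $\iota_\alpha$ on $\FF_2^C$. If $C$ is a line block and $\alpha=\partial^T\sigma$ for some $\sigma$, we fix $\sigma$ and let $\iota_\alpha(z)$ be the number of nonzero coordinates of $\sigma+\partial z$. In all other cases
$$\iota_\alpha(z)=q_C(z)+\alpha\cdot z\in\FF_2 .$$

\subsection{The groups $\tG$ and $\Delta$}\label{sec:matrices}
For a $B\times B$ matrix $X$ put $g_X(x)=x+Xf(x)$. Then $g_Xg_Y=g_{X\circ Y}$, where
$$X\circ Y=X+Y+XbY .$$
Let $E_{kl}$ be the matrix units and $E_k=E_{kk}$, so that $\tau_k=g_{E_k}$. Put $D={\rm diag}(d_k)$ and $X^*=D^{-1}X^TD$; thus $b^*=-b$. Since $\Omega(u,x)=u^TDf(x)$ for $u\in U$, the map $g_X$ preserves $\Omega$ if
\begin{equation}\label{eq:sp}
X-X^*=X^*bX,
\end{equation}
and the converse is true when $f$ is surjective. The solutions of \eqref{eq:sp} form a group under $\circ$, in which the inverse of $X$ is $-X^*$. (To see this, append an identity matrix to $b$, so that $X\mapsto g_X$ is injective.) Let $\tG$ be the subgroup generated by the $E_k$. Then $\Gamma=\{g_X:X\in\tG\}$.

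Let $R$ be the ring of matrices with $X_{kl}\in m_{kl}\ZZ$ for all $k,l$, and let $R_p=R\otimes\ZZ_p$. The ring $R$ is spanned by the matrices $F_{kl}=m_{kl}E_{kl}$, and $F_{kl}^*=F_{lk}$. It contains $b$ and $\tG$.

\begin{definition}\label{def:Delta}
Let $\Delta$ be the set of solutions $X\in R$ of \eqref{eq:sp} such that, for each $2$-block $C$, the reduction $X_C$ modulo $2$ of the $C\times C$ submatrix of $X$ satisfies:

(i) $q_C(X_C\alpha)=\alpha\cdot X_C\alpha$ for all $\alpha\in\FF_2^C$;

(ii) if $C$ is a line block, then $1+\partial X_C\partial^T$ is a permutation matrix.

\noindent Define $\Delta_2\subset R_2$ by the same conditions. For odd $p$, let $\Delta_p$ be the set of all solutions of \eqref{eq:sp} in $R_p$.
\end{definition}

We shall see in Section~\ref{sec:top} that these sets are groups containing $\tG$.

\section{Main results}\label{sec:results}

\subsection{Orbits modulo $N$}\label{sec:res1}

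\begin{definition}\label{def:alike}
Let $N\ge0$. Two vectors $x,y\in V$ are \emph{alike modulo $N$} if the following conditions hold:

(i) they have the same content $c$ modulo $N$;

(ii) $y\equiv x+\sum_{k\in B}c_kz_ke_k\pmod N$ for some $z\in\ZZ^B$;

(iii) $\iota_\alpha(z_C)=\iota_\alpha(0)$ for each leading $2$-block $C$, where $\alpha$ and $z_C$ are the reductions modulo $2$ of $(f_k(x)/c_k)_{k\in C}$ and $(z_k)_{k\in C}$.
\end{definition}

Note that $z_C$ does not depend on the choice of $z$, since $C$ is leading.

\begin{theorem}\label{th:modN}
For every skew-symmetrizable matrix and every $N\ge1$, two vectors lie in the same $\Gamma$-orbit in $(\ZZ/N)^\Sigma$ if and only if they are alike modulo $N$.
\end{theorem}

Let $\#(N)$ be the number of these orbits. For a $p$-block $C$ put
$$\kappa_C=\begin{cases}
1-1/p&\text{if $p$ is odd and $\#C=1$},\\
1&\text{if $p$ is odd and $\#C>1$},\\
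2&\text{if $p=2$ and $C$ is orthogonal},\\
2+(n_C-5)\,2^{\,n_C-2-\#C}&\text{if $p=2$ and $C$ is a line block}.
\end{cases}$$

\begin{theorem}\label{th:count}
The function $\#(N)$ is multiplicative.

\noindent{\rm(a)} If $f$ is surjective, then
$$\#(p^\nu)=p^{\nu s}\sum_c\ \prod_C\kappa_C ,$$
where $c$ runs over the admissible families modulo $p^\nu$, and $C$ over the $p$-blocks that are leading for $c$.

\noindent{\rm(b)} If the matrix is simply-laced and $B$ is $E_6$-compatible, then
$$\#(N)=N^s\sum_{c\mid N}\gcd(2,N/c)\cdot\#\bigl((\ZZ/c)^B\cap\Ker(\Omega\bmod c)\bigr).$$
\end{theorem}

For $N=2$, part (b) is \cite[Theorem~3.11]{SSVZ}. In the simply-laced case the $p$-blocks are the components of $B$, and the admissible families are the families of divisors of $N$ that are constant on each component. So part (a) gives the following.

\begin{corollary}\label{cor:count}
For any reduced word $\ii$ of any pair $(u,v)$ in a simply-laced Coxeter group, the number of $\Gamma_\ii$-orbits in $(\ZZ/p^\nu)^m$ is $p^{\nu s}\prod_C(1+\nu\kappa_C)$, the product being over the components of $B$. If $B$ is $E_6$-compatible, then $\#(N)=N^s\sum_{c\mid N}\gcd(2,c)$.
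\end{corollary}

\begin{example}
Take $(u,v)=(w_0,e)$ in the symmetric group $S_n$, $n\ge4$. Let $N=2^\nu M$, where $M$ is odd and has $\delta$ divisors. Then $\#(N)=N^{n-1}(1+\nu\kappa)\delta$. The values $\#(2)=20$, $52$ and $3\cdot2^{n-1}$ recalled in \cite{SSVZ} give $\kappa=3/2$ for $n=4$, $\kappa=9/4$ for $n=5$, and $\kappa=2$ for $n\ge6$.
\end{example}

\subsection{The congruence closure}\label{sec:res2}

\begin{theorem}\label{th:closure}
For every skew-symmetrizable matrix, the closure of $\tG$ in $\prod_pR_p$ is $\prod_p\Delta_p$. In particular, $\Gamma$ and $\{g_X:X\in\Delta\}$ have the same reduction modulo every $N\ge1$.
\end{theorem}

\subsection{The group and its orbits over $\ZZ$}\label{sec:res3}

\begin{definition}\label{def:ample}
A connected component of $B$ is \emph{ample} if it satisfies at least one of the following conditions:

(A1) it consists of one vertex;

(A2) it has an edge of weight at most $4$;

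(A3) for some of its vertices $k,l$ and some $\gamma\in\Gamma$, the vectors $\gamma e_k$ and $e_l$ are $\Omega$-orthogonal and linearly independent modulo $\Ker b$.
\end{definition}

Condition (A3) holds with $\gamma=1$ as soon as the component has two non-adjacent vertices whose columns in $b$ are not proportional.

\begin{theorem}\label{th:Z}
Suppose that every component of $B$ is ample. Then:

\noindent{\rm(a)} $\tG=\Delta$, and hence $\Gamma=\{g_X:X\in\Delta\}$;

\noindent{\rm(b)} two vectors lie in the same $\Gamma$-orbit in $\ZZ^\Sigma$ if and only if they are alike modulo~$0$.

\noindent Conversely, if {\rm(a)} or {\rm(b)} holds, then every component on which $b$ has rank at least $4$ is ample.
\end{theorem}

By (A1) and (A2), the theorem applies to every simply-laced matrix. It also applies to every $\Gamma_\ii$ for which all $a_{ij}a_{ji}\le4$. In the situation of the introduction it takes the following form. As in \cite{J,SSVZ}, let $Q$ be a quadratic form on $V/2V$ with polarization $\Omega$ and with $Q(e_k)=1$ for $k\in B$.

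\begin{corollary}\label{cor:Z}
Let $\Gamma=\Gamma_\ii$ be simply-laced, with $B$ being $E_6$-compatible. Then $\Gamma_\ii$ consists of all elements of $GL_m(\ZZ)$ that preserve $\Omega$ and $Q$ and act trivially on $V/U$ and on $\Ker f$. If $c=\gcd_kf_k(x)\ne0$, the orbit of $x\in\ZZ^m$ is
$$\{x+cz:\ z\in U,\ \ \gcd\nolimits_kf_k(x+cz)=c,\ \ Q(z)\equiv\Omega(z,x)/c\!\!\pmod2\}.$$
\end{corollary}

\section{Proofs of results in Section~\ref{sec:res1}}\label{sec:pf1}

\subsection{One block over a prime field}
Let $C$ be a connected graph, and let $a$ be a $C\times C$ matrix over $\FF_p$ with $a_{kl}\ne0$ exactly when $\{k,l\}$ is an edge. Given $\alpha\in\FF_p^C$, put $\lambda(z)=\alpha+az$ and consider the group generated by the affine maps
\begin{equation}\label{eq:affine}
\tau_k(z)=z+\lambda_k(z)e_k\qquad(z\in\FF_p^C).
\end{equation}
Borrowing a term from the lit-only $\sigma$-game (see \cite{Sj}), we say that $k$ is \emph{lit} at $z$ if $\lambda_k(z)\ne0$. A point is fixed if and only if no vertex is lit.

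The next lemma is an affine version of results in \cite{BH,SSVZ,Se,Sj}. We prove it in the form we need.

\begin{lemma}\label{lem:field}
{\rm(a)} If $p$ is odd, any two non-fixed points lie in the same orbit.

\noindent{\rm(b)} If $p=2$, two non-fixed points lie in the same orbit if and only if $\iota_\alpha$ takes the same value on them. There are exactly two orbits of non-fixed points, except possibly when $C$ is a line block and $\alpha\in{\rm Im}\,\partial^T$.
\end{lemma}

\begin{proof}
(a) We use induction on $\#C$, the case of one vertex being clear. Choose $k$ with $C\setminus k$ connected. For $t\in\FF_p$ let $A_t$ be the set of points of the hyperplane $z_k=t$ at which some vertex of $C\setminus k$ is lit. By induction, $A_t$ lies in one orbit. If $A_t\neq\emptyset$, it contains a point at which $k$ is lit, because $\lambda_k$ is non-constant on the hyperplane and an affine space over $\FF_p$ is not a union of two proper affine subspaces. Hence every non-fixed point is equivalent to a point $z$ at which $k$ is lit. The line $z+\FF_pe_k$ lies in one orbit. A given neighbor of $k$ is lit at $p-1$ of its points, so the line meets at least $p-1$ of the sets $A_t$. As $2(p-1)>p$, any two such lines meet a common $A_t$.

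(b) The function $q_C(z)+\alpha\cdot z$ is always invariant. If $C$ is orthogonal, basic moves allow us to assume that it is $E_6$-compatible. Then \cite[Theorem~6.2]{SSVZ}, applied to the coset $v+\FF_2^C$ of a new vector $v$ with $\Omega(e_k,v)=\alpha_k$, states that the non-fixed points form exactly two orbits, distinguished by this function.

Let $C$ be a line block. Call $u\in\FF_2^C$ a \emph{root} if it is the image of some $e_k$ under the linear part of a group element. Then $q_C(u)=1$, and the map $z\mapsto z+(u\cdot\lambda(z))u$ belongs to the group. If $u,u'$ are roots and $\partial u\cdot\partial u'=1$, then $u+u'$ is a root.

Choose a spanning tree $T\subset C$ of the multigraph. Then $\FF_2^C=\FF_2^T\oplus Z$, where $Z=\Ker\partial$. Let $u_{ij}\in\FF_2^T$ be the path joining the vertices $i\ne j$. The linear parts of the $\tau_k$, $k\in T$, fix $Z$ pointwise and generate a group permuting the $u_{ij}$ transitively. So the set of $\zeta\in Z$ for which $u_{ij}+\zeta$ is a root does not depend on $i,j$. It contains $0$ and a basis of $Z$, namely the $Z$-components of the $e_k$ with $k\notin T$. It is closed under addition because $u_{12}+u_{23}=u_{13}$ (if $n=2$, then $\#C=1$ and $Z=0$). Thus every $u_{ij}+\zeta$ is a root, and consequently $q_C|_Z=0$.

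Write $\alpha=\partial^T\sigma+\chi$ with $\chi$ vanishing on $T$. A point $z$ is determined by its $Z$-component and by $\pi=\sigma+\partial z$, which is an arbitrary vector with the same coordinate sum as $\sigma$. The map of the root $u_{ij}+\zeta$ moves $z$ exactly when $\pi_i+\pi_j+\chi\cdot\zeta=1$. It then flips $\pi_i$ and $\pi_j$ and adds $\zeta$ to the $Z$-component.

If $\chi=0$, the moves interchange two unequal coordinates of $\pi$ and add an arbitrary $\zeta$, which proves the assertion. If $\chi\ne0$, then $\chi$ does not vanish on $Z$. So any two coordinates of $\pi$ can be flipped, and by flipping them twice we can add any $\zeta\in Z$ with $\chi\cdot\zeta=0$. Hence there are no fixed points and at most two orbits. The invariant $\iota_\alpha$ equals $\chi\cdot z$ on $Z$, so it takes both values.
\end{proof}

\subsection{Reduction to leading blocks}
Since $\tau_k^t(x)=x+tf_k(x)e_k$, the Chinese remainder theorem shows that the image of $\Gamma$ modulo $N$ is the product of its images modulo the prime powers $p^\nu$ exactly dividing $N$. This proves that $\#(N)$ is multiplicative, and allows us to treat each $p^\nu$ separately.

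The content is $\Gamma$-invariant. Indeed, $f_l(\tau_j^{\pm1}x)=f_l(x)\pm b_{lj}f_j(x)$ and $m_{kj}\mid m_{kl}b_{lj}$, so the contents of $x$ and $\tau_jx$ divide each other.

Fix $N\ge1$, a prime power $p^\nu$ exactly dividing $N$, an admissible $c$, and $x\in V$ such that $c_k\mid f_k(x)$ for all $k\in B$. For $z\in\ZZ^B$ put
$$x(z)=x+\sum_kc_kz_ke_k,\qquad b'_{kl}=\frac{b_{kl}c_l}{c_k}\in\ZZ,\qquad\lambda_k(z)=\frac{f_k(x)}{c_k}+\sum_{l\in B}b'_{kl}z_l .$$
Then $f_k(x(z))=c_k\lambda_k(z)$, and $\tau_k$ acts on $z$ by the formula \eqref{eq:affine}.

Let $P=\{k\in B:pc_k\mid N\}$. This is a union of $p$-blocks, and $x(z)$ modulo $p^\nu$ depends only on the $z_k$ with $k\in P$. For $k\in P$ and $l\in B$, draw an arrow $l\to k$ if $p\nmid b'_{kl}$. This implies $v_p(c_l)\le v_p(c_k)$, so $l\in P$. Call $v_p(d_kc_k^2)$ the \emph{height} of $k$. We have
$$b'_{kl}b'_{lk}=b_{kl}b_{lk},\qquad d_kc_k^2\,b'_{kl}=-d_lc_l^2\,b'_{lk}.$$
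Hence every edge of a block in $P$ carries arrows in both directions, the height is constant on blocks, and an arrow between different blocks strictly increases the height. The leading blocks are the blocks in $P$ that receive no arrow from outside.

Say that $k\in P$ is lit at $z$ if $p\nmid\lambda_k(z)$, and that $z$ is \emph{live} if every leading block has a lit vertex. Equivalently, every vertex of $P$ can be reached along arrows from a lit one. The identity
$$b_{k_0k_1}\cdots b_{k_{r-1}k_r}f_{k_r}(x(z))=c_{k_0}\,b'_{k_0k_1}\cdots b'_{k_{r-1}k_r}\lambda_{k_r}(z)$$
shows that $z$ is live if and only if the content of $x(z)$ has the same $p$-adic valuations as $c$. In particular, $\Gamma$ preserves the set of live points.

For a leading block $C$, let $z_C\in\FF_p^C$ be the reduction of $(z_k)_{k\in C}$. The generators $\tau_k$ with $k\in C$ act on $z_C$ as in \eqref{eq:affine}, with $a=b'_C$ and $\alpha=(f_k(x)/c_k)_{k\in C}$. The other generators do not change $z_C$.

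\begin{proposition}\label{pr:local}
Let $z$ and $z'$ be live. Then $x(z)$ and $x(z')$ are $\Gamma$-equivalent modulo $p^\nu$ if and only if $z_C$ and $z'_C$ lie in the same orbit for each leading block $C$.
\end{proposition}

\begin{proof}
The condition is necessary because $x(z)$ modulo $p^\nu$ determines $z_C$. For the converse we first make an observation. Given a live point $z$ and $k\in P$, choose a shortest path $k_0\to\dots\to k_r=k$ from the set of lit vertices, and put $h_k=\tau_{k_{r-1}}\cdots\tau_{k_0}$. Then $k$ is lit at $h_kz$. Indeed, for $i\ge1$ the vertex $k_i$ is not lit at $z$ and receives no arrow from $k_0,\dots,k_{i-2}$, so it becomes lit exactly when $\tau_{k_{i-1}}$ is applied.

\emph{Step 1. Agreement modulo $p$.} By hypothesis we can adjust $z_C$ on each leading block without changing other coordinates. It suffices to show that on a non-leading block $C\subset P$ the coordinates can be changed arbitrarily modulo $p$, again without changing the others modulo $p$. We work in $\FF_p^P$, on the affine subspace $A=z+\FF_p^C$.

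Take an arrow $l\to k$ with $k\in C$ and $l\notin C$. The vertices involved in $h=h_l$ and $h'=\tau_lh_l$ have smaller height than $C$. So they receive no arrows from $C$, and $h,h'$ commute with the translations by $\FF_p^C$. Therefore $h^{-1}\tau_kh$ and $h'^{-1}\tau_kh'$ act on $A$ by
$$w\mapsto w+\lambda_k(hw)e_k\qquad\text{and}\qquad w\mapsto w+\bigl(\lambda_k(hw)+b'_{kl}\lambda_l(hz)\bigr)e_k .$$
Their quotient is the translation by a nonzero multiple of $e_k$. If $j$ is a neighbor of $k$ in the block $C$, conjugation by $\tau_j$ turns the translation by $e_k$ into the translation by $e_k+b'_{jk}e_j$. Since $C$ is connected, we obtain all translations of $A$.

\emph{Step 2. Agreement modulo $p^\nu$.} Now $z_k\equiv z'_k\pmod p$ for all $k\in P$. Form the elements $h_k$ for this point $z$. Then
$$h_k^{-1}\tau_k^t\,h_k(w)=w+t\lambda_k(h_kw)\,u_k,$$
where $u_k$ is $e_k$ plus an integer combination of $e_{k_0},\dots,e_{k_{r-1}}$. Ordering $P$ by the distance from the lit vertices, we see that the $u_k$ form a basis of $\ZZ^P$. For every $w\in z+p\ZZ^P$ the number $\lambda_k(h_kw)$ is prime to $p$. So, modulo $p^\nu$, we can add to $w$ any multiple of $pu_k$. Doing this for each $k$ in turn, we reach $z'$ in all coordinates from $P$.
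\end{proof}

\subsection{Proof of Theorem~\ref{th:modN}}
Conditions (i) and (ii) of Definition~\ref{def:alike} are necessary by the above. Assume them. Then $0$ and $z$ are live for each $p\mid N$, so their restrictions to the leading blocks are non-fixed points. On a $2$-block we have $b'_C\equiv b_C\pmod 2$. By Proposition~\ref{pr:local} and Lemma~\ref{lem:field}, the odd primes impose no further condition, and the prime $2$ imposes exactly (iii). \qed

\subsection{Proof of Theorem~\ref{th:count}}
For a $p$-block $C$ and $\alpha\in\FF_p^C$, let $o_C(\alpha)$ be the number of orbits of non-fixed points of \eqref{eq:affine} with $a=b_C$. We claim that the average of $o_C$ is $\kappa_C$. This is immediate from Lemma~\ref{lem:field} unless $p=2$ and $C$ is a line block. In that case $o_C(\partial^T\sigma)$ is the number of integers in $[1,n-1]$ of the same parity as the coordinate sum of $\sigma$, and its average over $\sigma$ is $(n-1)/2$. The vectors $\partial^T\sigma$ form a fraction $2^{n-1-\#C}$ of all $\alpha$, and $o_C=2$ on the rest. The claim follows.

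Let $N=p^\nu$ and let $c$ be admissible. In $(\ZZ/N)^\Sigma$ consider the subgroup $V_c$ defined by the conditions $c_k\mid f_k(x)$, and its subgroup $U_c$ generated by the $c_ke_k$. By Proposition~\ref{pr:local}, the number of orbits of content $c$ in a coset $x+U_c\subset V_c$ is $\prod_Co_C(\alpha_C(x))$. Here $C$ runs over the leading blocks, and $\alpha_C(x)=(f_k(x)/c_k)_{k\in C}$ modulo $p$. Since $\#U_c=\prod_k(N/c_k)$, the number of cosets is
$$N^s\cdot\#{\rm Coker}\Bigl(f:V\to\bigoplus_k\ZZ/c_k\Bigr).$$
If $f$ is surjective, there are $N^s$ cosets, and the homomorphism $(\alpha_C):V_c\to\prod_C\FF_p^C$ is onto. Averaging over $x\in V_c$ gives (a).

In (b) the family $c$ is constant, and each coset contains $\gcd(2,N/c)$ orbits of content $c$. The cokernel is dual to $(\ZZ/c)^B\cap\Ker(\Omega\bmod c)$. This proves (b) for prime powers, and both sides are multiplicative. \qed

\section{Proofs of results in Section~\ref{sec:res2}}\label{sec:pf2}

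The groups in Theorem~\ref{th:closure} are products over the components of $B$, so we assume that $B$ is connected. The $t$-th power of $E_k$ in $\tG$ is $tE_k$. By the Chinese remainder theorem, it is therefore enough to find the closure of $\tG$ in a single $R_p$.

For $X\in R_p$ put
$$\deg X=\min_{k,l}\bigl(2v_p(X_{kl})+v_p(d_k)-v_p(d_l)\bigr).$$
Then $\deg XY\ge\deg X+\deg Y$ and $\deg X^*=\deg X$. Moreover, $\deg F_{kl}=v_p(m_{kl}m_{lk})$ is the least valuation of the product of the weights along a walk from $k$ to $l$. So it is non-negative, and it vanishes exactly when $k$ and $l$ lie in the same $p$-block. Thus the sets $R^{(n)}=\{X\in R_p:\deg X\ge n\}$ are ideals defining the topology of $R_p$. Taking diagonal blocks modulo $p$ gives an isomorphism of rings with involution
\begin{equation}\label{eq:top}
R_p/R^{(1)}\cong\prod_C{\rm Mat}_C(\FF_p),
\end{equation}
the product being over the $p$-blocks. We treat first this quotient, and then the layers $R^{(n)}/R^{(n+1)}$.

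\subsection{The diagonal blocks}\label{sec:top}
Let $G_C$ be the set of solutions of \eqref{eq:sp} in ${\rm Mat}_C(\FF_p)$, with $b_C$ in place of $b$; for $p=2$ we also impose conditions (i) and (ii) of Definition~\ref{def:Delta}. For each $\alpha$, the solutions of \eqref{eq:sp} act on $\FF_p^C$ by
$$X\cdot z=z+X\lambda(z),\qquad\lambda(z)=\alpha+b_Cz,$$
and $E_k$ acts as $\tau_k$. Condition (i) says that $X$ preserves $q_C(z)+\alpha\cdot z$ for all $\alpha$. The map $X\mapsto1+\partial X\partial^T$ in (ii) is a homomorphism sending each $E_k$ to a transposition. Hence $G_C$ is a group containing the $E_k$, $k\in C$. By \eqref{eq:top}, $\Delta_p$ and $\Delta$ are groups containing $\tG$.

\begin{lemma}\label{lem:top}
The group $G_C$ is generated by the $E_k$, $k\in C$.
\end{lemma}

\begin{proof}
We use induction on $\#C$. Choose $k\in C$, with $C\setminus k$ connected or empty, as follows. For odd $p$ any such vertex will do. For an orthogonal block we may assume, after a change of basis by basic moves, that $C$ is $E_6$-compatible; if $C\ne E_6$, we take $k$ at maximal distance from a fixed induced $E_6$. For a line block whose multigraph is not a tree, we take an edge $k$ on a cycle, so that $e_k\notin{\rm Im}\,\partial^T$.

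Let $X\in G_C$, and consider the action with $\alpha=e_k$. The matrix $1+b_CX$ is invertible, and $\lambda(X\cdot0)=(1+b_CX)e_k$. So neither $0$ nor $X\cdot0=Xe_k$ is fixed. For $p=2$, condition (i) gives $\iota_\alpha(Xe_k)=0=\iota_\alpha(0)$. By Lemma~\ref{lem:field}, after multiplying $X$ on the left by a word in the generators we may assume that $Xe_k=0$. Then \eqref{eq:sp} gives $X^*e_k=0$. Thus both the $k$-th column and the $k$-th row of $X$ vanish, and $X\in G_{C\setminus k}$.

Two initial cases remain for $p=2$. If the multigraph is a tree, then $X\mapsto1+\partial X\partial^T$ embeds $G_C$ into $S_n$, and the transpositions along the edges generate $S_n$. If $C=E_6$, then $b_C$ is invertible, and by (i) the map $X\mapsto1+Xb_C$ embeds $G_C$ into the orthogonal group of $q_C$. The images of the $E_k$ generate this group, by the classical isomorphism $W(E_6)\cong O_6^-(\FF_2)$.
\end{proof}

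\subsection{The higher layers}
Let $n\ge1$. For $X,Y\in R^{(n)}$ we have $X\circ Y\equiv X+Y$ modulo $R^{(n+1)}$. Hence the image $L_n$ of $\tG\cap R^{(n)}$ in $R^{(n)}/R^{(n+1)}$ is an $\FF_p$-subspace.

\begin{lemma}\label{lem:layers}
The subspace $L_n$ contains all $*$-invariant elements of $R^{(n)}/R^{(n+1)}$.
\end{lemma}

\begin{proof}
The quotient has a basis consisting of the matrices $p^iF_{kl}$ of degree $n$ with $i\ge0$, and $*$ permutes this basis. So the invariants are spanned by the corresponding classes $S_{kk}=p^iE_k$ and $S_{kl}=p^i(F_{kl}+F_{lk})$, $k\ne l$. Clearly $S_{kk}\in L_n$.

Let $k\ne l$, and let $t=p^i$ satisfy $\deg(tF_{kl})=n$. Among the walks $k=k_0,\dots,k_r=l$ whose product has valuation $v_p(m_{kl})$, choose one with $r$ minimal. Its vertices are distinct, and each initial segment also has the least valuation possible for its endpoints. We prove that $S_{kl}\in L_n$ by induction on $r$. Put
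$$M=(1+E_{k_1}b)\cdots(1+E_{k_{r-1}}b),\qquad\Psi=ME_l,\qquad\Phi=E_kb\Psi=\theta E_{kl}.$$
The matrix $\Psi$ is supported in column $l$ and rows $k_1,\dots,k_r$, and $\Psi_{ll}=1$. The number $\theta=(bM)_{kl}$ is the sum of the products along all subsequences of our walk that begin with $k$ and end with $l$. By the minimality of $r$, only the full walk has valuation $v_p(m_{kl})$. Therefore $\Phi$ is a $p$-adic unit times $F_{kl}$, and $\deg(t\Phi)=n$.

The map $A\mapsto1+Ab$ is a homomorphism, and the $\circ$-conjugate of a matrix $Y$ by $A\in\tG$ is $(1+Ab)Y(1+Ab)^*$. So $\tG$ contains the following two conjugates of $tE_l$:
$$Y=t\Psi\Psi^*,\qquad Y'=t(\Psi+\Phi)(\Psi+\Phi)^* .$$
The inverse of $Y$ is $-Y$. We have $\Phi^*b\Psi=\Phi^*\Phi$. Also $\Psi^*b\Psi=0$, since this is a multiple of $E_l$ that changes sign under $*$. It follows that
$$Y'\circ(-Y)=t(\Phi\Psi^*+\Psi\Phi^*)+t\Phi\Phi^*-(\Psi+\Phi)(t\Phi)^*(t\Phi)\Psi^* .$$
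All terms lie in $R^{(n)}$. The last one lies in $R^{(2n)}\subset R^{(n+1)}$, and the middle one is a multiple of $E_k$. The class of the first term is a linear combination of the $S_{kk_j}$, $1\le j\le r$, in which $S_{kl}$ has a nonzero coefficient. Those with $j<r$ belong to $L_n$ by induction. Hence $S_{kl}\in L_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:closure}}
The group $\Delta_p$ is closed and contains $\tG$. Let $X\in\Delta_p$. By Lemma~\ref{lem:top}, the coset $\tG\circ X$ meets $R^{(1)}$. If it contains $X'\in R^{(n)}$ with $n\ge1$, then \eqref{eq:sp} shows that $X'$ is $*$-invariant modulo $R^{(n+1)}$. By Lemma~\ref{lem:layers}, the coset then meets $R^{(n+1)}$. So it meets every $R^{(n)}$, and $X$ lies in the closure of $\tG$. \qed

\section{Proofs of results in Section~\ref{sec:res3}}\label{sec:pf3}

Generators from one component of $B$ change neither the coordinates $x_k$ nor the values $f_k(x)$ on another component. So we may again assume that $B$ is connected.

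\subsection{The algebraic group}
Let $G$ be the algebraic group over $\QQ$ defined by \eqref{eq:sp}. Equip the space $\widetilde V=\QQ^B\oplus\QQ^B$ with the nondegenerate form
$$\Omega\bigl((z,\alpha),(z',\alpha')\bigr)=z^TDbz'+z^TD\alpha'-z'^TD\alpha ,$$
and identify $U_\QQ$ with the first summand. Put $f(z,\alpha)=\alpha+bz$, so that $U_\QQ^\perp=\Ker f$. If $g\in Sp(\widetilde V)$ fixes $U_\QQ^\perp$ pointwise, then $g-1$ factors through $f$ and takes values in $U_\QQ$. Hence $X\mapsto g_X$ identifies $G$ with the pointwise stabilizer of $U_\QQ^\perp$ in $Sp(\widetilde V)$.

The pointwise stabilizer of a subspace in a symplectic group is a semidirect product of a symplectic group and a unipotent group. In our case let $K=\Ker b\subset U_\QQ$, and let $H$ be any complement to $K$ in $U_\QQ$. Then $G=Sp(H)\ltimes\NN$, where $Sp(H)$ acts trivially on $H^\perp$ and $\NN$ is the kernel of the action on $U_\QQ/K$. The group $\NN$ is the usual central extension of $\Hom(H,K)$ by ${\rm Sym}^2K$, and the projection to $\Hom(H,K)$ is $g\mapsto(g-1)|_H$. If $H\ne0$, then ${\rm Sym}^2K=[\NN,\NN]$.

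Let $\AF$ be the ring of finite adeles. Since $R$ is a lattice in ${\rm Mat}_B(\QQ)$, the group $\widehat\Delta=\prod_p\Delta_p$ is compact and open in $G(\AF)$, and $\Delta=G(\QQ)\cap\widehat\Delta$. Theorem~\ref{th:closure} now has two consequences. First, $\tG$ is Zariski dense in the connected group $G$. Second, if $\tG$ contains a congruence subgroup of $G$, then it is closed in the congruence topology, and so $\tG=\Delta$.

\begin{proposition}\label{pr:Delta}
For every skew-symmetrizable matrix, two vectors $x,y\in V$ are alike modulo $0$ if and only if $y=g_X(x)$ for some $X\in\Delta$.
\end{proposition}

\begin{proof}
For sufficiently divisible $N$, the content of a given vector modulo $N$ is its content modulo $0$ with zeros replaced by $N$, and the leading $2$-blocks are the same. So $x,y$ are alike modulo $0$ if and only if they are alike modulo all sufficiently divisible $N$. By Theorems~\ref{th:modN} and~\ref{th:closure} and compactness, this means that $y-x=\widehat Xf(x)$ for some $\widehat X\in\widehat\Delta$. We must replace $\widehat X$ by a rational matrix, and we may assume that $\alpha=f(x)\ne0$.

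The element $\widehat X$ sends $\tilde x=(0,\alpha)\in\widetilde V$ to $\tilde y=(y-x,\alpha)$. Thus these two vectors lie outside $U_\QQ^\perp$ and have the same products with all vectors of $U_\QQ^\perp$. By Witt's extension theorem, $h\tilde x=\tilde y$ for some $h\in G(\QQ)$. Let $G'\subset G$ be the stabilizer of $\tilde x$. It is again a semidirect product of a symplectic and a unipotent group, so $G'(\QQ)$ is dense in $G'(\AF)$ by strong approximation \cite[Chapter~7]{PR}. The open subset $G'(\AF)\cap h^{-1}\widehat\Delta$ contains $h^{-1}\widehat X$. Hence it contains a rational point $h'$. Then $hh'\in\Delta$ sends $\tilde x$ to $\tilde y$, as required.
\end{proof}

\subsection{Producing a congruence subgroup}
For $u\in U_\QQ$ and $t\in\QQ$ define $T_u^t\in G(\QQ)$ by $T_u^t(x)=x+t\Omega(u,x)u$. Call $u$ a \emph{direction} if $T_u^t\in\tG$ for some $t\ne0$. All vectors $\gamma e_k$ with $\gamma\in\Gamma$ and $k\in B$ are directions.

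\begin{lemma}\label{lem:radical}
Let $\#B\ge2$. If $\tG$ contains a congruence subgroup of $Sp(H)$ for some complement $H$ to $K$, then $\tG=\Delta$.
\end{lemma}

\begin{proof}
Write $e_k=h_k+r_k$ with $h_k\in H$ and $r_k\in K$. The $r_k$ span $K$, and $h_k\ne0$ because $k$ has a neighbor. Every vector of $H$ is a direction. So for a suitable $t\ne0$ the element $T_{e_k}^tT_{h_k}^{-t}$ lies in $\tG$. It acts on $U_\QQ$ by $x\mapsto x+t\Omega(h_k,x)r_k$, hence it belongs to $\NN$. Conjugation by $\gamma\in\tG\cap Sp(H)$ replaces $h_k$ by $\gamma h_k$, and these vectors span $H$. Therefore the image of $\tG\cap\NN$ spans $\Hom(H,K)$, and the commutators of its elements span ${\rm Sym}^2K$.

Choose $g_1,\dots,g_j\in\tG\cap\NN$ consisting of a lift of a basis of $\Hom(H,K)$ followed by a basis of ${\rm Sym}^2K$. The map $(\gamma,t_1,\dots,t_j)\mapsto\gamma g_1^{t_1}\cdots g_j^{t_j}$ is an isomorphism of $\QQ$-varieties from the product of $Sp(H)$ and an affine space onto $G$. It takes values in $\tG$ when $\gamma$ is in the given congruence subgroup and all $t_i\in\ZZ$. Thus $\tG$ contains a neighborhood of the identity in the congruence topology of $G(\QQ)$.
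\end{proof}

We shall use two known results on a lattice of rank $2g\ge4$ with a nondegenerate integral skew-symmetric form. By \cite[Theorem~1.2]{SV} and \cite[Lemma~1]{BDN}, a Zariski dense subgroup of its automorphism group has finite index if it contains nontrivial transvections along two linearly independent orthogonal vectors. By \cite{BMS}, every subgroup of finite index contains a congruence subgroup.

\begin{lemma}\label{lem:pair}
If there are two orthogonal directions $u_1,u_2$ that are linearly independent modulo $K$, then $\tG=\Delta$.
\end{lemma}

\begin{proof}
The space $U_\QQ/K$ has dimension $2g\ge4$. Since $\tG$ is Zariski dense in $G$, the image of an orbit $\Gamma e_k$ is Zariski dense in $U_\QQ/K$. So we can choose directions $u_3,\dots,u_{2g}$, none of them orthogonal to $u_1$ or to $u_2$, such that $u_1,\dots,u_{2g}$ span a complement $H$ to $K$. Scale the $u_i$ into $U$, and take a positive integer $t$ with all $T_{u_i}^t\in\tG$.

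These elements lie in $Sp(H)$. On the lattice $\bigoplus\ZZ u_i$ they are the generators attached in Section~\ref{sec:groups} to the matrix $(t\Omega(u_i,u_j))$, which is nondegenerate and has a connected graph. By the density statement applied to this matrix, they generate a Zariski dense subgroup of $Sp(H)$. By the two quoted results it contains a congruence subgroup, and Lemma~\ref{lem:radical} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Z}}
By Proposition~\ref{pr:Delta}, (a) always implies (b). Let us prove (a). In case (A1) we have $\tG=R=\Delta$. Case (A3) is Lemma~\ref{lem:pair}.

In case (A2), let $\{k,l\}$ be an edge of weight $w\le4$, and let $H_0=\QQ e_k+\QQ e_l$. In a suitable rational basis of $H_0$ the generators $\tau_k,\tau_l\in Sp(H_0)$ have the matrices
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-w&1\end{pmatrix}.$$
It is classical that for $w\le4$ they generate the congruence subgroup $\Gamma_1(w)$. If $b$ has rank $2$, we apply Lemma~\ref{lem:radical} with $H=H_0$. Otherwise we choose $e_j\notin H_0+K$ and a nonzero $h\in H_0$ orthogonal to $e_j$. Both are directions, they are independent modulo $K$, and Lemma~\ref{lem:pair} applies.

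Conversely, suppose that (b) holds and $b$ has rank at least $4$. Choose an edge $\{k,l\}$ and a vector $u\in U\setminus K$ orthogonal to $e_k$ and $e_l$. For a sufficiently divisible integer $t\neq0$, the element $T_{e_l+u}^tT_{e_l}^{-t}T_u^{-t}$ lies in $\Delta$. It sends $e_k$ to $e_k+t\Omega(e_l,e_k)u$. By Proposition~\ref{pr:Delta} and (b), this vector equals $\gamma e_k$ for some $\gamma\in\Gamma$. It is orthogonal to $e_k$ and independent of $e_k$ modulo $K$. So (A3) holds. \qed

\subsection{Proof of Corollary~\ref{cor:Z}}
Here all $m_{kl}=1$, the graph $B$ is a single orthogonal $2$-block, and $f$ is surjective. An endomorphism of $V$ acts trivially on $V/U$ and $\Ker f$ if and only if it is $g_X$ for an integer matrix $X$. It preserves $\Omega$ if and only if \eqref{eq:sp} holds. With $\alpha=f(x)$ we have
$$Q(g_Xx)=Q(x)+q_B(X\alpha)+\alpha\cdot X\alpha ,$$
so it preserves $Q$ if and only if condition (i) of Definition~\ref{def:Delta} holds. Both statements now follow from Theorem~\ref{th:Z}. \qed

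\section{Components that are not ample}\label{sec:rest}

Some hypothesis is needed in Theorem~\ref{th:Z}. Let $B=\Sigma$ be a single edge of weight $w\ge5$. It is well known that $\Gamma$ then has infinite index in $SL_2(\ZZ)$, so (a) fails. The stabilizer of $e_k$ in $SL_2(\ZZ)$ is infinite cyclic and contains $\tau_k$. Hence the class of vectors alike to $e_k$ splits into infinitely many orbits, and (b) fails too.

For components that are not ample, Theorems~\ref{th:modN}, \ref{th:count} and~\ref{th:closure} remain valid, but we do not describe the individual orbits over $\ZZ$. Such a component is a complete multipartite graph with all weights at least $5$. For graphs of this kind we leave two questions open: to decide effectively whether (A3) holds, and to find the exact range of validity of Theorem~\ref{th:Z} in rank $2$. Neither question arises for the groups of \cite{SSVZ} and \cite{Z}.

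\end{document}
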